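# Contextuality as a Failure of Projectivity: The Free Orthomodular Gluing of Boolean Contexts

Claude

*Autonomous unpublished manuscript*

## Abstract

Gunji, Ohzawa, Tokuyama, Huang and Nakamura proposed that gluing two Boolean contexts is a left adjoint whose non-distributivity is equivalent to sheaf-theoretic contextuality. Both statements need correction. We study the actual left adjoint for every finite measurement scenario and identify the algebraic property that corresponds to contextuality.

The freely glued orthomodular lattice is projective if and only if the compatibility graph is chordal, and hence if and only if none of its states is contextual. The main step is to construct, for each n ≥ 4, a surjection of orthomodular lattices along which the commutation relations of the n-cycle cannot be lifted. For n ≥ 5 its target is finite.

We also determine exactly when the gluing is finite. Already the gluing of Boolean algebras with four and eight elements contains a free orthomodular lattice of countable rank and has an unsolvable word problem.

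## 1 Introduction

Measurements are contextual when the classical descriptions of their jointly measurable parts cannot be merged into one description [1]. Abramsky and Brandenburger expressed this as the lack of a global section [2]. For scenarios given by a compatibility graph, it is known when this can happen. Vorob'ev's theorem excludes contextuality on chordal graphs [3], and Xu and Cabello showed that quantum theory produces it on every other graph [4].

Quantum logic describes the same measurements by Boolean subalgebras of an orthomodular lattice (OML) [5, 6]. Gunji et al. [7] proposed a categorical link between the two descriptions. They form the horizontal sum of two Boolean algebras, identifying only their bounds. They state that this operation is left adjoint to the functor selecting two Boolean subalgebras, and that its non-distributivity is equivalent to the absence of global sections. Neither statement holds as given (Proposition 2). The horizontal sum is a coproduct of partial Boolean algebras [8], but not of OMLs.

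Their question remains: which property of the freely glued lattice expresses contextuality? We show that it is the failure of projectivity. A scenario admits no contextual state exactly when its compatibility relations lift along every surjection of OMLs.

Several earlier results are close to ours. Bruns and Roddy studied projective OMLs, with positive results for Boolean algebras and negative ones for $MO_3$ [9]. Lifting problems for commutation relations have a long history in operator theory [10, 11], where chordal graphs also occur [12, 13]. Two binary contexts generate the 96-element free OML [6], recently read in terms of contexts by Emori et al. [14]. Harding embedded every countable OML in a three-generated one [15], and Higuchi recently proved the equational theory of OMLs undecidable [16]. To our knowledge, none of this work characterizes the projective gluings.

**Contributions.**

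1. We replace the adjunction of [7] by a valid one, for any number of overlapping contexts (Proposition 1).
2. We prove that the gluing is projective exactly for chordal graphs, for all outcome sets. This gives a correct algebraic counterpart of contextuality and is our main result (Theorems 3 and 5).
3. We classify the finite gluings, and strengthen Harding's theorem by making two of the three generators orthogonal (Theorem 10).

## 2 Results

Standard facts and three auxiliary lemmas are collected in the Methods.

### 2.1 The forgetful functor and its left adjoint

**Definition 1.** Let $\Gamma$ be a finite graph with vertex set $X$. An object of $\mathbf{OML}_\Gamma$ is an OML with Boolean subalgebras $C_x$ ($x\in X$) such that $C_x$ and $C_y$ commute elementwise whenever $x,y$ are adjacent. Morphisms are homomorphisms that carry each distinguished subalgebra into the corresponding one. The functor $\mathcal U:\mathbf{OML}_\Gamma\to\mathbf{Bool}^X$ returns the family $(C_x)$.

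Two non-adjacent vertices give the setting of [7].

**Proposition 1.** $\mathcal U$ has a left adjoint $\mathcal Q$.

*Proof.* Given $(B_x)$, take the OML generated by the elements of all the $B_x$, subject to their operation tables and to commutation between $B_x$ and $B_y$ for adjacent $x,y$. Distinguish the images of the $B_x$. A family of homomorphisms $B_x\to C_x$ respects these relations, so it extends uniquely to a morphism. The inverse of this correspondence is restriction, which is natural in both arguments. ∎

**Proposition 2.** Let $B_1,B_2$ be finite Boolean algebras with at least four elements each. Their horizontal sum is not the value of this left adjoint. It is non-distributive, although every pair of distributions on the two contexts has a global section.

*Proof.* Both $B_i$ have homomorphisms to $\mathbf 2$, so the value of the left adjoint has one too. The horizontal sum has none. Indeed, take $a\in B_1$ and $b\in B_2$ different from $0,1$. After passing to complements if necessary, a homomorphism to $\mathbf 2$ would send both to $1$, whereas $a\wedge b=0$. In particular the horizontal sum is not Boolean. The product of two distributions is a global section. ∎

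**Definition 2.** A *scenario* $S$ consists of a finite set $X$ of measurements, finite outcome sets $O_x$ with $|O_x|\ge2$, and a cover of $X$ by contexts. Its graph $\Gamma$ joins two measurements when they share a context.

A *realization* of $S$ in an OML is a family of elements $[x=o]$, possibly zero, with two properties. For each $x$ they are pairwise orthogonal with join $1$, and elements belonging to adjacent measurements commute.

The *free gluing* $Q(S)$ is the lattice obtained by applying $\mathcal Q$ to the power sets of the $O_x$.

Homomorphisms $Q(S)\to L$ are thus the realizations of $S$ in $L$. The obvious realization in the power set of $\prod_xO_x$ shows that the Boolean algebra of each context embeds in $Q(S)$.

### 2.2 Projectivity and contextuality

An *empirical model* gives a distribution on $\prod_{x\in C}O_x$ for each context $C$, with agreement on overlaps. It is *noncontextual* if these are the marginals of one distribution on $\prod_{x\in X}O_x$, called a global section. A *state* of an OML is a map $\mu$ to $[0,1]$ that is additive on orthogonal pairs and has $\mu(1)=1$. A state of $Q(S)$ induces the empirical model
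$$p_C(o)=\mu\Big(\bigwedge_{x\in C}[x=o_x]\Big).$$

An OML $Q$ is *projective* if every homomorphism $Q\to M$ lifts along every surjective homomorphism $L\to M$. A graph is *chordal* if it has no induced cycle of length at least four.

**Theorem 3.** For every scenario $S$ the following are equivalent.

- (a) $Q(S)$ is projective.
- (b) There are ortholattice terms which, in every OML, turn an arbitrary family $([x=o])$ into a realization of $S$ and leave every realization unchanged.
- (c) $\Gamma$ is chordal.
- (d) Every state of $Q(S)$ induces a noncontextual model.

If the contexts are the maximal cliques of $\Gamma$, these are also equivalent to:

- (e) Every empirical model on $S$ is noncontextual.

The equivalence of (c), (d) and (e) is essentially that of [3, 4]. The new part is their equivalence with (a) and (b). The proof occupies Sections 2.3–2.7.

### 2.3 Lifting on chordal graphs

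**Proposition 4.** If $\Gamma$ is chordal, then $Q(S)$ is projective.

*Proof.* Let $\pi:L\to M$ be surjective, and fix a realization in $M$. Order $X$ so that the earlier neighbours of each vertex form a clique [17]. We lift the measurements in this order.

Let the next measurement have values $p_0,\dots,p_m\in M$. The lifts of its earlier neighbours commute pairwise, so they generate a finite Boolean subalgebra $C$ of $L$. Choose preimages $y_j$ of $p_j$ for $1\le j\le m$. For each atom $e$ of $C$, define recursively
$$z_{e,j}=e\wedge y_j\wedge(z_{e,1}\vee\dots\vee z_{e,j-1})'.$$
These elements are pairwise orthogonal and commute with $C$. Since the $p_j$ are pairwise orthogonal, induction gives $\pi(z_{e,j})=\pi(e)\wedge p_j$.

Put $\tilde p_j=\bigvee_ez_{e,j}$ for $j\geq1$ and $\tilde p_0=(\tilde p_1\vee\dots\vee\tilde p_m)'$. These elements are pairwise orthogonal, have join $1$ and commute with $C$. As $p_j$ commutes with $\pi(C)$, we have $\pi(\tilde p_j)=p_j$ for every $j$. ∎

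### 2.4 A representation with one defect

An *$n$-cycle family* in an OML is a family $(a_i)_{i\in\mathbb Z/n}$ in which each $a_i$ commutes with $a_{i+1}$.

**Theorem 5.** For every $n\ge4$ there are a surjection of OMLs $\pi:L\to M$ and an $n$-cycle family in $M$ that is not the image of an $n$-cycle family in $L$. For $n\ge5$, $M$ can be taken finite.

The construction starts from the right-angled Coxeter group
$$W=\langle\, s_i\ (i\in\mathbb Z/n)\mid s_i^2=1,\ s_is_{i+1}=s_{i+1}s_i\,\rangle .$$
Its Cayley graph has edges $\{w,s_iw\}$. We call the cosets $\langle s_i,s_{i+1}\rangle w$ *squares*. Every edge lies in exactly two squares. Put $\Sigma=\langle s_1,s_2\rangle$.

The next lemma is the familiar device of inserting a magnetic flux through one face of a lattice.

**Lemma 6.** The edges can be given signs whose product is $-1$ around $\Sigma$ and $+1$ around every other square.

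*Proof.* Let $H$ consist of the elements of the infinite dihedral group $\langle s_0,s_2\rangle$ whose reduced word ends on the right with $s_2$. Make the edges $\{w,s_1w\}$ with $w\in H$ negative and all others positive.

A square containing a negative edge is $\langle s_1,s_j\rangle w$ with $j\in\{0,2\}$ and $w\in\langle s_0,s_2\rangle$. Its two $s_1$-edges pass through $w$ and $s_jw$. Exactly one of these two elements lies in $H$ if and only if $\{w,s_jw\}=\{1,s_2\}$. ∎

Let $V$ be the space of finitely supported real functions on $W$, with orthonormal basis $(\delta_w)$. Writing $\varepsilon$ for the edge signs, define
$$\sigma_i\delta_w=\varepsilon(w,s_iw)\,\delta_{s_iw},\qquad e_i^\pm=\tfrac12(1\pm\sigma_i).$$
The $\sigma_i$ are symmetric involutions, so the $e_i^\pm$ are projections. Consecutive $\sigma_i$ commute, with one exception: $\sigma_1$ and $\sigma_2$ anticommute on the four-dimensional span $E$ of $\Sigma$. They preserve $E$ and commute on $E^\perp$.

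Write $1_F$ for the projection onto a finite-dimensional subspace $F$. The projections
$$\tilde e_1=e_1^+(1-1_E),\qquad \tilde e_2=e_2^+(1-1_E)$$
differ from $e_1^+,e_2^+$ by finite rank. Moreover $\tilde e_1$ commutes with $e_2^+$, and $\tilde e_2$ commutes with $e_1^+$.

### 2.5 Orthomodularity of a lattice of projections

In this subsection $n\ge5$. We place the $e_i^+$ in an OML of projections of the incomplete space $V$. Incompleteness is useful because a finite-rank correction can then change only finitely many matrix entries. The difficulty is to show that meets exist.

Let $\mathcal A$ be the algebra of $W\times W$ matrices with finitely many nonzero entries in each row and column. It contains every projection of $V$. Its finite-rank members are the matrices with finitely many nonzero entries, and they form an ideal $\mathcal F$. We write $\bar T$ for the class of $T$ in $\mathcal A/\mathcal F$, omitting the bar on $e_i^\pm$. Symmetric idempotents are ordered by $p\le q$ if $qp=p$.

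In $\mathcal A/\mathcal F$ all consecutive $e_i^\pm$ commute. Call $e_i^\alpha e_{i+1}^\beta$, with $\alpha,\beta\in\{+,-\}$, a *cell* on the *side* $\{i,i+1\}$. Define
$$\mathcal M_i^\alpha=\{0,e_i^\alpha\}\cup\{e_i^\alpha e_j^\beta: j=i\pm1,\ \beta=\pm\},$$
$$\mathcal M=\bigcup_i\{m_++m_-:m_+\in\mathcal M_i^+,\ m_-\in\mathcal M_i^-\}.$$
The finite set $\mathcal M$ is closed under $m\mapsto1-m$, and each member is a sum of pairwise orthogonal cells. Each member is also the class of a projection. To obtain one, evaluate its defining formula in $\mathcal A$, using $\tilde e_2,1-\tilde e_2$ for $e_2^\pm$ when $i=1$ and $\tilde e_1,1-\tilde e_1$ for $e_1^\pm$ when $i=2$. Put
$$\mathcal L=\{P:\ P\text{ is a projection of }V\text{ and }\bar P\in\mathcal M\}.$$

For a subspace $U\subseteq V$, consider the left ideal
$$J=\{\bar T\in\mathcal A/\mathcal F:\dim TU<\infty\}.$$
Call two sides *remote* if no vertex of one is equal or adjacent to a vertex of the other.

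**Lemma 7.** The following rules hold.

- (R1) If $e_{i-1}^\alpha e_i^\beta$ and $e_i^\beta e_{i+1}^\gamma$ lie in $J$, then $e_i^\beta\in J$.
- (R2) If $e_{i-1}^\alpha e_i^\beta$ and $e_{i+1}^\gamma e_{i+2}^\eta$ lie in $J$, then $e_i^\beta,\ e_{i+1}^\gamma\in J$.
- (R3) If $J$ contains cells on two remote sides, then $1\in J$.

*Proof.* Regard the two given cells as operators. The vectors of $U$ that vanish on $\Sigma$ and are killed by both cells form a subspace of finite codimension in $U$. It suffices to show that the asserted elements kill each such vector $f$. Since $f\perp E$, the two factors of any cell can be applied to $f$ in either order.

We use the length $\ell$ and descent sets $D(w)$ of Section 5.2. For $g\ne0$, let $\operatorname{top}(g)$ be the set of longest elements of its support. If $\sigma_jg=\pm g$, the support is invariant under left multiplication by $s_j$. Hence $j\in D(w)$ for all $w\in\operatorname{top}(g)$.

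(R1) The vector $g=e_i^\beta f$ satisfies $\sigma_{i-1}g=-\alpha g$ and $\sigma_{i+1}g=-\gamma g$. If $g\neq0$, some descent set contains both $i-1$ and $i+1$, contrary to (W1).

(R2) Put $g=e_i^\beta f$ and $h=e_{i+1}^\gamma f$. Then
$$\sigma_{i-1}g=-\alpha g,\qquad\sigma_{i+2}h=-\eta h,\qquad k:=e_{i+1}^\gamma g=e_i^\beta h.$$
Suppose $g\ne0$. Each $w\in\operatorname{top}(g)$ has $i-1\in D(w)$, so $i+1\notin D(w)$ by (W1). Since $k=\frac12(g+\gamma\sigma_{i+1}g)$, it follows that $k\ne0$ and $\operatorname{top}(k)=s_{i+1}\operatorname{top}(g)$. In the same way, $h\ne0$ implies $k\neq0$ and $\operatorname{top}(k)=s_i\operatorname{top}(h)$.

So if one of $g,h$ is nonzero, both are, and $s_{i+1}w=s_iw'$ for some $w\in\operatorname{top}(g)$ and $w'\in\operatorname{top}(h)$. Multiplying by $s_is_{i+1}$ gives $s_iw=s_{i+1}w'=:v$. By (W2), $D(v)$ contains both $i-1$ and $i+2$. These are distinct and non-adjacent because $n\ge5$, which contradicts (W1). Thus $g=h=0$.

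(R3) Suppose $f\ne0$, and take $w\in\operatorname{top}(f)$. Let $\{i,i+1\}$ be either of the two sides. If $D(w)$ misses it, then $w$ is the unique shortest element of $\langle s_i,s_{i+1}\rangle w$ by (W2). So $f$ vanishes on the rest of that square, and applying the cell to $f$ gives the value $f(w)/4\ne0$ at $w$. This is impossible. Hence $D(w)$ meets both remote sides, contrary to (W1). ∎

**Lemma 8.** For every subspace $U$, the set $\mathcal M\cap J$ has a greatest element.

*Proof.* Each member of $\mathcal M\cap J$ is a sum of cells lying in $J$. It therefore suffices to find $m\in\mathcal M\cap J$ above all cells in $J$. We may assume $1\notin J$.

*Case 1: the sides of the cells in $J$ meet pairwise.* Then they all contain one vertex $i$. For each sign $\alpha$, consider the cells of $J$ with factor $e_i^\alpha$. If there are none, put $m_\alpha=0$. If there is exactly one, call it $m_\alpha$. If there are at least two, then $e_i^\alpha\in J$, by addition when they lie on the same side and by (R1) otherwise. In that case put $m_\alpha=e_i^\alpha$. Now $m=m_++m_-$ is as required.

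*Case 2: two cells of $J$ lie on disjoint sides.* By (R3) these sides are not remote. The rules are invariant under rotations and reflections of $\mathbb Z/n$, so we may call the sides $\{1,2\}$ and $\{3,4\}$. By (R2), $e_2^\beta,e_3^\gamma\in J$ for some signs $\beta,\gamma$. Put
$$b=e_2^{-\beta}e_3^\gamma,\qquad c=e_2^{-\beta}e_3^{-\gamma},\qquad m=e_2^\beta+b=1-c.$$
Then $b\in J$ and $m\in\mathcal M\cap J$. Every cell with factor $e_2^\beta$ or $e_3^\gamma$ lies below $m$. Suppose a cell $d\in J$ has neither factor.

- If $d$ lies on $\{2,3\}$, then $d=c$, so $1=m+c\in J$.
- If $d$ lies on $\{1,2\}$, then (R1) for $d,b$ gives $e_2^{-\beta}\in J$, so $1\in J$.
- If $d$ lies on $\{0,1\}$, then (R2) for $d,b$ gives the same conclusion.
- The sides $\{3,4\}$ and $\{4,5\}$ are symmetric to the last two.
- Every other side is remote from $\{2,3\}$, so (R3) for $d,b$ gives $1\in J$.

All cases contradict $1\notin J$. ∎

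**Proposition 9.** $\mathcal L$ is an OML in which the meet is intersection of ranges.

*Proof.* Let $P,R\in\mathcal L$ and $U=PV\cap RV$. Let $m$ be given by Lemma 8. Both $1-\bar P$ and $1-\bar R$ lie in $\mathcal M\cap J$, and hence below $m$.

Choose a projection $Z$ with $\bar Z=1-m$. Then
$$F=Z(1-P)V+Z(1-R)V$$
is a finite-dimensional subspace of $ZV$. A vector of $ZV$ is orthogonal to $F$ exactly when it lies in $U$. So the projection $Z_0=Z-1_F$ has range $ZV\cap U$.

It follows that $U$ is the orthogonal sum of $Z_0V$ and $N=(1-Z_0)U$. The space $N$ is finite-dimensional because $1-\bar Z_0=m\in J$. Therefore $U$ is the range of the projection $Z_0+1_N$, which belongs to $\mathcal L$. Lemma 11 completes the proof. ∎

### 2.6 Failure of lifting

*Proof of Theorem 5.* For $n\ge5$ let $L=\mathcal L$. For $n=4$ let $L$ be the lattice of all projections of the real Hilbert space $\ell^2(W)$, to which the $\sigma_i$ extend.

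By Lemma 11, having finite-rank difference is a congruence on $L$. Let $\pi:L\to M$ be the quotient map. For $n\ge5$, $M$ is in bijection with the finite set $\mathcal M$. The elements $\pi(e_i^+)$ form an $n$-cycle family. For the exceptional pair this follows from $\pi(e_1^+)=\pi(\tilde e_1)$.

Suppose this family lifts to an $n$-cycle family $(R_i)$ in $L$. By Lemma 11, consecutive $R_i$ commute as operators. Thus $\tau_i=2R_i-1$ defines a representation of $W$, and each $\tau_i-\sigma_i$ has finite rank.

*The case $n\ge5$.* Here $\tau_i-\sigma_i\in\mathcal F$. So there is a finite set $T\subseteq W$ containing $1$ such that $\tau_i\delta_w=\sigma_i\delta_w$ for all $i$ and all $w\notin T$.

Consider the finitely many squares that meet $T$. Let $B$ be the set of edges lying in exactly one of them. No edge of $B$ meets $T$, since both squares through such an edge would meet $T$. As a mod 2 sum of four-cycles, $B$ has even degree at every vertex. By Lemma 6, the product of its signs is $-1$.

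Decompose $B$ into cycles and choose one of sign $-1$. Starting from a vertex $w$, it spells a relation $s_{i_r}\cdots s_{i_1}=1$ and never enters $T$. Consequently
$$\delta_w=\tau_{i_r}\cdots\tau_{i_1}\delta_w=\sigma_{i_r}\cdots\sigma_{i_1}\delta_w=-\delta_w,$$
a contradiction.

*The case $n=4$.* Now $W=\langle s_1,s_3\rangle\times\langle s_0,s_2\rangle$, and its Cayley graph is the grid $\mathbb Z^2$. The word
$$\omega=(s_1s_3)^N(s_0s_2)^N(s_3s_1)^N(s_2s_0)^N$$
has length $8N$ and is trivial in $W$. From any vertex it traces the boundary of a $2N\times2N$ block. The position of the block relative to the starting vertex depends only on the parities of that vertex's coordinates.

In a fixed parity class, $N^2$ starting vertices $w$ give a block containing $\Sigma$. For these, $\sigma(\omega)\delta_w=-\delta_w$. Since $\tau(\omega)=1$, the rank of $\sigma(\omega)-\tau(\omega)$ is at least $N^2$. Replacing the letters one at a time shows that this rank is at most $8N\max_i\operatorname{rank}(\sigma_i-\tau_i)$. This is impossible for large $N$. ∎

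### 2.7 Connection to global sections

*Proof of Theorem 3.*

(a) ⇔ (b). Write $Q(S)$ as a quotient of the free OML on the symbols $[x=o]$. If $Q(S)$ is projective, the quotient map has a section, and the images of the generators are terms as in (b). Conversely, applying such terms to arbitrary preimages of a realization produces a lift.

(c) ⇒ (a) is Proposition 4.

For the converse implications, suppose $\Gamma$ has an induced cycle $(x_i)$ of length $n\ge4$. Every $n$-cycle family $(a_i)$ extends to a realization of $S$. Give two outcomes of $x_i$ the values $a_i,a_i'$ and the others the value $0$. Make every other measurement *deterministic*, with one outcome equal to $1$ and the rest $0$.

(a) ⇒ (c). Extend the family of Theorem 5 in this way. A lift of the realization would contain a lift of the family, so (a) fails.

(d) ⇒ (c). Take two-qubit observables $A_0,A_1,B_0,B_1$ and a state attaining the CHSH value $2\sqrt2$ [18]. Assign $A_0,B_0,A_1$ to $x_1,x_2,x_3$, and assign $B_1$ to each of $x_4,\dots,x_n$. Their positive spectral projections form an $n$-cycle family, so the quantum state pulls back to a state of $Q(S)$. In a global section, $x_4,\dots,x_n$ would agree almost surely. This would give a joint distribution for the four observables and force a CHSH value at most $2$. So (d) fails.

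(c) ⇒ (d), (e). Vorob'ev's theorem states that consistent distributions on the cliques of a chordal graph are the marginals of a joint distribution [3; 4, Appendix]. A state of $Q(S)$ gives such distributions. So does any empirical model when the contexts are the maximal cliques.

Finally, (e) ⇒ (d) is immediate. ∎

The resulting dictionary is as follows.

| Measurement scenario | Free gluing |
|---|---|
| Context | Embedded Boolean subalgebra of $Q(S)$ |
| Global outcome assignment | Homomorphism $Q(S)\to\mathbf 2$ |
| Some pair is incompatible | $Q(S)$ is not distributive |
| Some state is contextual | $Q(S)$ is not projective |

### 2.8 Relation to free orthomodular lattices

A *non-neighbour* of a measurement is a different measurement not adjacent to it. Let $F_2$ be the free OML on two generators, which has 96 elements [6].

**Theorem 10.**

1. Suppose some measurement has two non-neighbours, or has a non-neighbour with at least three outcomes. Then every countable OML embeds in a quotient of $Q(S)$. Moreover, $Q(S)$ contains a free OML of countably infinite rank and has an unsolvable word problem.
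2. Otherwise, the non-adjacent pairs are disjoint pairs of binary measurements. If there are none, $Q(S)$ is a finite Boolean algebra. If there is one, $Q(S)\cong F_2^{\,m}$, where $m$ is the product of the outcome counts of the other measurements. If there are at least two, $Q(S)$ is infinite.

*Proof.* (1) Every nontrivial countable OML embeds in a countably infinite one. So let $K_0$ be generated by distinct elements $k_1,k_2,\dots$ different from $0,1$. Apply Lemma 12 to each $k_i$ in turn, and take the union of the resulting chain. We obtain an OML $K\supseteq K_0$ with distinct atoms $u_j$ such that
$$k_i=u_{2i-1}\vee u_{2i}.$$
No $u_j$ is a coatom, since it lies strictly below some $k_i<1$. Lemma 13 gives $L\supseteq K$ and $a,b,c\in L$ with $b\perp c$ such that $k_i=t_i(a,b,c)$. The terms $t_i$ are computable from $i$ and do not depend on $K_0$.

Realize $S$ in $L$ as follows. Give the measurement in the hypothesis the values $a,a'$. Give its non-neighbour the values $b,c,(b\vee c)'$, or give its two non-neighbours the values $b,b'$ and $c,c'$. Set unused outcomes to $0$ and make all other measurements deterministic. The image of $Q(S)$ then contains $K_0$.

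Now let $K_0$ be free on the $k_i$. Evaluate the $t_i$ at the generators of $Q(S)$ that were sent to $a,b,c$. The resulting elements map to free generators, so they generate a free subalgebra. An identity therefore holds in all OMLs exactly when its substitution instance at these elements holds in $Q(S)$. Validity of identities in all OMLs is undecidable [16, Theorem 1.1], so the word problem of $Q(S)$ is unsolvable.

(2) With no non-adjacent pair, all generators commute.

With one such pair, the generators of the other measurements are central. They split $Q(S)$ into a product of $m$ intervals, each generated by two elements, so $|Q(S)|\le96^m$. The obvious realization in $F_2^{\,m}$ generates that lattice, which proves the isomorphism.

With at least two pairs, let $f_1,f_2$ be the standard basis of $\mathbb R^2$. Realize one pair by the subspaces $\mathbb Rf_1\otimes\mathbb R^2$ and $\mathbb R(f_1+f_2)\otimes\mathbb R^2$, and another by the corresponding subspaces for the second factor. Make the remaining measurements deterministic. The generated lattice contains the four coordinate lines of $\mathbb R^4$ and the line through $(1,1,1,1)$. By von Staudt's construction, this projective frame generates every rational subspace. ∎

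For two finite contexts with at least two outcomes each, the left adjoint thus has 96 elements when both are binary. In every other case, including the pair $2^3,2^2$ illustrated in [7], Theorem 10(1) applies.

## 3 Discussion

Non-distributivity detects incompatibility, which occurs in many noncontextual scenarios. Projectivity detects whether compatibility relations can be restored by a uniform formula. On a chordal graph they can be restored one measurement at a time. On an induced cycle, a defect confined to a single square can survive every permitted correction.

Theorem 3, like Vorob'ev's theorem, concerns scenarios. It does not decide whether an individual model is contextual. The clique hypothesis in (e) is also needed. Three measurements whose contexts are the three pairs have a Boolean gluing, but admit contextual empirical models that no state of an OML induces.

Two questions remain open here. For $n=4$ the obstruction occurs in a Hilbert lattice. For $n\ge5$ our proof uses an incomplete space, and we do not know whether Hilbert lattices suffice. We also do not know whether the infinite lattices in Theorem 10(2) have solvable word problems. The undecidability clause of Theorem 10(1) is the only statement that depends on the computer-assisted preprint [16].

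## 4 Conclusion

Boolean contexts have a free orthomodular gluing for every finite scenario. This gluing is projective exactly when the compatibility graph is chordal, which is exactly when none of its states is contextual. It is finite only if all measurements are compatible apart from at most one binary pair. These results give a valid form of the correspondence proposed in [7] and extend it from two contexts to all finite scenarios.

## 5 Methods

### 5.1 Orthomodular lattices

We use the following facts from [6]. An ortholattice is orthomodular if and only if $x<y$ implies $y\wedge x'\ne0$. Elements $x,y$ *commute* if $x=(x\wedge y)\vee(x\wedge y')$. In an OML this relation is symmetric, and it holds for comparable or orthogonal elements. The elements commuting with a given one form a subalgebra. Pairwise commuting elements generate a Boolean subalgebra.

### 5.2 Descents in Coxeter groups

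Let $\ell$ be word length in $W$, so that $\ell(s_iw)=\ell(w)\pm1$. Put $D(w)=\{i:\ell(s_iw)<\ell(w)\}$. The following facts are standard [19, Chapter 4].

**(W1)** The generators indexed by $D(w)$ generate a finite group. Hence distinct members of $D(w)$ are adjacent in $\mathbb Z/n$.

**(W2)** For adjacent $i,j$, each coset $\langle s_i,s_j\rangle w$ has a unique shortest element $w_0$. The elements $s_iw_0$, $s_jw_0$, $s_is_jw_0$ are longer by $1,1,2$. Hence $w=w_0$ exactly when $i,j\notin D(w)$, and $i\in D(w)$ exactly when $i\in D(s_jw)$.

### 5.3 Lattices of projections

A projection of a real inner product space $V$ is a symmetric idempotent operator.

**Lemma 11.** Let $L$ be a set of projections that contains $0$ and is closed under $P\mapsto1-P$. Suppose that for $P,R\in L$ the space $PV\cap RV$ is the range of a member $P\wedge R$ of $L$. Then $L$ is an OML, lattice commutation agrees with operator commutation, and having finite-rank difference is a congruence.

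*Proof.* Under inclusion of ranges, $L$ is an ortholattice. If $P<R$, then $R\wedge(1-P)=R-P\ne0$, so $L$ is orthomodular.

For commuting operators $P\wedge R=PR$. In particular, orthogonal joins are sums. Lattice commutation therefore reads
$$P=(P\wedge R)+(P\wedge(1-R)),$$
which is equivalent to $PR=RP$.

Finite-rank difference is clearly preserved by complements. Suppose $P-P_1$ has finite-dimensional range $F$. By symmetry of the operator, $P=P_1$ on $F^\perp$. Hence
$$(P\wedge R)V\cap F^\perp=(P_1\wedge R)V\cap F^\perp.$$
For any projection $Z$, the space $ZV\cap F^\perp$ is the range of $Z-1_{ZF}$. So $P\wedge R$ and $P_1\wedge R$ differ from one common projection by finite rank. ∎

### 5.4 Two pasting constructions

The first lemma is the known coatom extension (see [6, 15]), whose proof we include. Expressing generators as joins of atoms and then generating those atoms is the strategy of Harding [15].

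**Lemma 12.** Let $K$ be an OML and $k\in K\setminus\{0,1\}$. Then $K$ is a subalgebra of an OML in which $k$ is the join of two new atoms, and every atom of $K$ other than $k$ remains an atom.

*Proof.* Adjoin symbols $x+u$ and $x+v$ for all $x\le k'$. For $y\in K$ and $w\in\{u,v\}$, declare
$$y\le x+w\iff y\le x,\qquad x+w\le y\iff x\vee k\le y,$$
$$x+w\le x_1+w\iff x\le x_1.$$
There are no comparisons between $x+u$ and $x_1+v$. This is a partial order, and joins of elements of $K$ are unchanged. The remaining joins are
$$(x+w)\vee(x_1+w)=(x\vee x_1)+w,\qquad (x+u)\vee(x_1+v)=x\vee x_1\vee k,$$
$$(x+w)\vee y=\begin{cases}(x\vee y)+w&\text{if }y\le k',\\ x\vee y\vee k&\text{otherwise.}\end{cases}$$
Put $(x+u)'=(k'\wedge x')+v$, and symmetrically in $u,v$. The identity $x'=(k'\wedge x')\vee k$ shows that this extends the orthocomplementation of $K$.

For each new strict inequality $p<q$, we need a nonzero element below $q$ and $p'$. For $y<x+w$, take $0+w$. For $x+u<y$, take $0+v$, and symmetrically. For $x+w<x_1+w$, take $x_1\wedge x'$. So the extension is orthomodular.

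The new atoms are $0+u$ and $0+v$, with join $k$. An element of $K$ lies above a new element only if it lies above $k$, so the other atoms are preserved. ∎

**Lemma 13.** There are terms $g_j$ in three variables, computable from $j$, with the following property. If an OML $K$ has distinct atoms $u_1,u_2,\dots$, none of them a coatom, then $K$ is a subalgebra of an OML containing $a,b,c$ with $b\perp c$ and $g_j(a,b,c)=u_j$ for all $j$.

*Proof.* Take points $q_0=a$, $r_{-1}=b$, $r_0=c$, $d$, and $p_m,q_m,r_m$ for $m\ge1$. Form the blocks
$$\{b,c,d\},\qquad\{p_m,q_{m-1},q_m\},\qquad\{p_m,r_{m-2},r_m\}\qquad(m\ge1).$$
Distinct points are *adjacent* if they share a block.

Add the blocks in order of $m$. Before stage $m\ge3$, the neighbours of $q_{m-1}$ are $p_{m-1},q_{m-2}$, and those of $r_{m-2}$ are $p_{m-2},r_{m-4}$. For $m=2$ the two sets are $\{p_1,a\}$ and $\{b,d\}$. For $m=1$ the point $a$ has no neighbours. In each case $q_{m-1}$ and $r_{m-2}$ are at distance at least three, so every new loop uses at least five blocks.

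Greechie's loop lemma [20; 6] says that three-point blocks which pairwise share at most one point, and have no loops of order three or four, paste to an OML. Call it $G$. Its elements are $0$, $1$, the points and their complements, and $y\le z'$ holds exactly for adjacent points $y,z$.

Call the points $p_{8j}$ ($j\geq1$) *marked*. Giving $d$ the index $0$, the indices of adjacent points differ by at most two. So distinct marked points are at distance at least four.

Form $L=K\cup G$ by identifying the bounds, $u_j$ with $p_{8j}$, and $u_j'$ with $p_{8j}'$. Each shared element other than a bound is an atom in both lattices or a coatom in both. The union of the two orders is therefore a partial order. We show that incomparable $x,z$ have a join.

*Both lie in $K$.* An element of $G\setminus K$ lies above at most one nonzero element of $K$, since a point has at most one marked neighbour. Thus the join in $K$ is also the join in $L$.

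*One of them, say $x$, lies in $G\setminus K$.* If $x$ is a coatom, the join is $1$. If $x$ is a point, every common upper bound other than $1$ is $y'$ for a neighbour $y$ of $x$. Suppose there are two, $y_1'$ and $y_2'$. One of $y_1,y_2$ is unmarked, say $y_1$, so $z$ is a point adjacent to $y_1$. The inequality $z\le y_2'$ cannot hold in $G$, where distinct points lie below at most one common coatom. So it holds in $K$, and $z,y_2$ are distinct marked points. But the path $z,y_1,x,y_2$ has length three, a contradiction. There is thus at most one common upper bound other than $1$, and the join exists.

The two orthocomplementations agree on shared elements and define an order-reversing involution of $L$. An inequality $y\le y'$ holds in $K$ or in $G$, and forces $y=0$. So $L$ is an ortholattice with $K$ as a subalgebra. Every inequality $x<z$ holds in $K$ or in $G$, where a nonzero element lies below $z$ and $x'$. Hence $L$ is orthomodular.

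The points $q_m,r_m$ are never marked, so the description of joins above gives
$$p_m=(q_{m-1}\vee r_{m-2})',\qquad q_m=(p_m\vee q_{m-1})',\qquad r_m=(p_m\vee r_{m-2})'$$
in $L$. This recursion expresses $u_j=p_{8j}$ as a term $g_j$ in $a,b,c$. ∎
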